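\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\FI}{\mathrm{FI}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Betti tables of invariant chains of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

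\begin{abstract}
Let $\{I_n\}$ be a chain of monomial ideals in polynomial rings with $c$ rows
and $n$ columns of variables, invariant under increasing maps of the columns.
We show that the nonzero positions of the Betti table of $I_n$ stay at bounded
distance from the $n$th dilate of an explicit finite union of lattice polygons.
If $c=1$, or if $c=2$ and the chain is symmetric, we give an exact structure
theorem for these positions, which implies that the projective dimension and
the regularity are eventually linear. Both ranges are optimal, the second one in
characteristic different from $2$. Our examples disprove the two linearity
conjectures of Le, Nagel, Nguyen and R\"omer over every field.
\end{abstract}

\maketitle

\section{Introduction}

Ideals invariant under the infinite symmetric group, or under the monoid of
increasing maps, occur in algebraic statistics and in the theory of FI- and
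OI-modules. They are generated by finitely many orbits \cite{HS}, and one would
like to know how much of this finiteness is inherited by their free
resolutions. We study this problem for the shape of Betti tables.

Fix a field $\kk$ and an integer $c\ge1$. Let $\NN=\{0,1,2,\dots\}$,
$[n]=\{1,\dots,n\}$ and $R_n=\kk[x_{i,j}: i\in[c],\,j\in[n]]$. An injection
$\pi\colon[m]\to[n]$ acts by $x_{i,j}\mapsto x_{i,\pi(j)}$. A chain $\{I_n\}$ of
proper homogeneous ideals $I_n\subset R_n$ is {\bf $\Inc$-invariant} if
$\pi(I_m)\subset I_n$ for all increasing $\pi$, and {\bf $\Sym$-invariant} if
this holds for all $\pi$. It is {\bf saturated} if $I_n=I_{n+1}\cap R_n$ for all
$n$. We put $R_0/I_0=\kk$, and record the shape of the Betti table of a graded
module $M$ by
\[
B(M)=\{(i,j):\beta_{i,i+j}(M)\ne0\}.
\]

Le, Nagel, Nguyen and R\"omer \cite{LNNR1,LNNR2} conjectured that the regularity
and the projective dimension are eventually linear in $n$ along every
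$\Inc$-invariant chain. They proved linear bounds and some special cases. Later
progress concerns $c=1$. Murai \cite[Theorem 1.1]{Mu} showed that the Betti
tables of a $\Sym$-invariant chain of monomial ideals consist of a fixed finite
set and finitely many growing line segments. This gives both conjectures for
such chains; see also Raicu \cite{Ra} and Murai--Raicu \cite{MR}. For
$\Inc$-invariant chains of monomial ideals, Le and Nguyen \cite{LN} computed
$\lim_n\reg(I_n)/n$, and proved the linearity of $\pd(I_n)$ in the saturated
case. Edge ideals were settled in \cite{HNT,HHLNN}. The general conjectures are
listed as open in \cite{HKL}.

A small example shows that two rows behave differently from one. Write $x_j,y_j$
for the variables in column $j$, and let $G_n$ be the graph on these $2n$
vertices with the edges
\[
x_jy_{j+1},\quad y_jx_{j+1}\quad(1\le j<n),\qquad\text{and}\qquad x_1x_n\quad(n\ge2).
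\]
The Stanley--Reisner ideals $J_n$ of these graphs form an $\Inc$-invariant
chain. The graph $G_n$ consists of two zigzag paths and the edge $x_1x_n$, which
joins the paths if $n$ is even and closes a cycle if $n$ is odd. Hence, for
$n\ge2$ (see \S\ref{warm}),
\begin{equation}\label{zigzag}
\big(\pd(R_n/J_n),\reg(R_n/J_n)\big)=
\begin{cases}(2n-2,\,1)&\text{if $n$ is even},\\ (2n-1,\,2)&\text{if $n$ is odd}.\end{cases}
\end{equation}
So both conjectures are false. Our first result says that, for monomial ideals,
such irregularities are always bounded. It extends Murai's theorem, up to a
bounded error, to all $c$ and all $\Inc$-invariant chains.

\begin{theorem}\label{shape}
Let $\{I_n\}$ be an $\Inc$-invariant chain of monomial ideals. There is a finite
union $\Pi\subset\RR^2$ of lattice polygons, possibly degenerate, such that the
Hausdorff distance between $B(R_n/I_n)$ and $n\Pi$ is bounded. In particular,
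there are integers $D$ and $W$ with
\[
\pd(R_n/I_n)=Dn+O(1)\quad\text{and}\quad\reg(R_n/I_n)=Wn+O(1).
\]
\end{theorem}

A formula for $\Pi$ is given in Theorem \ref{explicit}. The second result
removes the error in two cases. A {\bf sector} is a set $p+\NN G$, where
$p\in\ZZ^3$ and $G$ is a finite subset of $\ZZ_{>0}\times\NN^2$ such that
$(\ell,u,v)\in G$ implies $(1,u,v)\in G$. Murai's line segments are the slices
of the sectors with $G=\{(1,0,0),(1,1,s)\}$.

\begin{theorem}\label{exact}
Let $\{I_n\}$ be an $\Inc$-invariant chain of monomial ideals. Assume that
{\rm(a)} $c=1$, or {\rm(b)} $c=2$ and the chain is $\Sym$-invariant. Then
\[
\{(n,i,j):\beta_{i,i+j}(R_n/I_n)\ne0\}
\]
is a finite union of sectors.
\end{theorem}

\begin{corollary}\label{linear}
In both cases $\pd(R_n/I_n)$ and $\reg(R_n/I_n)$ are eventually linear
functions of $n$.
\end{corollary}

Case (a) answers the question in \cite[\S5]{Mu} on $\Inc$-invariant monomial
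ideals, and proves both conjectures for all $\Inc$-invariant chains of monomial
ideals in one row. Unlike Murai's theorem, ours does not tell from which $n$ on
the pattern holds. Finally, we show that the hypotheses are needed.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(i)] For $c\ge2$ there is a saturated $\Inc$-invariant chain of monomial
ideals for which neither $\pd$ nor $\reg$ is eventually linear.
\item[(ii)] For $c\ge3$ and $\chr\kk\ne2$ there is a saturated $\Sym$-invariant
chain of monomial ideals for which $\pd$ is not eventually linear, and one for
which $\reg$ is not eventually linear.
\item[(iii)] For $c\ge11$ there is an $\Inc$-invariant chain of squarefree
monomial ideals such that $\reg(R_n/I_n)$ is $3$ if $n+1$ is a power of $2$, and
is $2$ otherwise.
\item[(iv)] Let $\chr\kk>0$. There is a $\Sym$-invariant chain of homogeneous
ideals with $c=2$ for which neither $\pd$ nor $\reg$ is eventually linear, and
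an $\Inc$-invariant one with $c=1$ for which $\reg$ is not eventually linear.
\end{enumerate}
\end{theorem}

By (ii) and (iv), the conjectures fail over every field even for
$\Sym$-invariant chains. By (iii), the bounded term in Theorem \ref{shape} need
not be eventually periodic. Unused rows do not change Betti numbers, so it is
enough to construct each example for the smallest $c$.

Section 2 translates chains into languages and collects the homological tools.
Theorem \ref{shape} and Corollary \ref{linear} are proved in Section 3, while the
proof of Theorem \ref{exact} is postponed to Section 4. Section 5 contains the
remaining examples, and Section 6 lists the cases that we could not decide.

\section{Preliminary}

\subsection{Closed languages}

Let $P=R_1$, so that $R_n=P^{\otimes n}$. Order $\Sigma=\NN^c$ componentwise and
call its elements {\bf letters}. We identify a word $u=u_1\cdots u_n\in\Sigma^*$
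with the monomial of $R_n$ whose $j$th column has exponent $u_j$. Write
$u\preceq v$ if $u$ is obtained from $v$ by deleting and decreasing letters. A
language $L\subset\Sigma^*$ is {\bf closed} if it is a down-set for $\preceq$.
Its words of length $n$ then form a basis of a quotient $\kk[L_n]$ of $R_n$ by a
monomial ideal. Similarly, a down-set $A\subset\Sigma$ is a basis of a quotient
$\kk[A]$ of $P$.

The $\Inc$-invariant chains of monomial ideals correspond, by
$R_n/I_n=\kk[L_n]$, to the closed languages having words of every length. The
chain is $\Sym$-invariant if $L$ is stable under permuting letters, and
saturated if $L$ is stable under appending the letter $0$.

By Higman's lemma \cite{Hi}, $\preceq$ is a well-quasi-order. Thus an up-set has
finitely many minimal elements, and descending chains of closed languages
terminate. A nonempty closed language is {\bf irreducible} if it is not a union
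of two smaller ones, or equivalently if it is directed. Every closed language is
the union of finitely many maximal irreducible ones, its {\bf components}.

An {\bf atom} is a language $A^*$, where $A\subset\Sigma$ is a nonempty
down-set, or a language $A^?$ consisting of the empty word and the letters of a
nonempty directed down-set $A$. A {\bf product} is a concatenation of finitely
many atoms. We use the following theorem of Kabil and Pouzet \cite{KP}; see also
\cite[Theorem 4.11]{GH}.

\begin{theorem}\label{KP}
The irreducible closed languages are exactly the products.
\end{theorem}

\subsection{Betti numbers}

Let $X$ be a bounded complex of finitely generated $\NN^{cn}$-graded
$R_n$-modules. We define $\Tor(X,\kk)$ and $B(X)$ from the tensor product of $X$
with the Koszul complex. Distances are taken in the maximum norm. For a short
exact sequence of complexes, each of the three sets $B(-)$ lies within distance
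$1$ of the union of the other two. For complexes in disjoint sets of variables
we have $B(X\otimes_\kk X')=B(X)+B(X')$.

\begin{lemma}\label{slice}
Split the variables so that $R_n=R'\otimes R''$. Let $b$ be a multidegree for
$R''$, and let $X_b$ be the complex of $R'$-modules formed by the elements of
$X$ of $R''$-degree $b$. Every point of $B(X_b)$ is within a distance of $B(X)$
that is bounded in terms of $|b|$ only.
\end{lemma}

\begin{proof}
Let $T$ be the part of $R''$-degree $b$ in the Koszul complex of $X$ on the
variables of $R''$. Then $\Tor^{R'}(T,\kk)$ is the part of $R''$-degree $b$ in
$\Tor^{R_n}(X,\kk)$. Moreover, $X_b$ is a subcomplex of $T$, and $T/X_b$ is
filtered by shifts of $X_{b-\one_F}$ with $\emptyset\ne F\subset\supp b$. The
lemma follows by induction on $|b|$.
\end{proof}

For a word $\aaa$ of length $n$, let $\supp\aaa\subset[c]\times[n]$ be the set
of its nonzero entries, and let $\aaa^-=\aaa-\one_{\supp\aaa}$. For closed $L$,
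consider the simplicial complex
\[
\Delta_L(\aaa)=\{S\subset\supp\aaa:\aaa^-+\one_S\in L\}.
\]
We use augmented chain and cochain complexes and \emph{grade them by the
cardinality of faces}. The Koszul complex of $\kk[L_n]$ in degree $\aaa$ is the
cochain complex of $\Delta_L(\aaa)$, naturally in $L$. Hence $B(\kk[L_n])$
consists of the points
\begin{equation}\label{position}
\big(|\supp\aaa|-h,\ |\aaa^-|+h\big)\quad\text{with}\quad H^h(\Delta_L(\aaa))\ne0.
\end{equation}

\subsection{A filtration}

Finite automata were applied to Hilbert series of invariant chains in
\cite{KLS}. We need a version that respects the module structure.

\begin{lemma}\label{filtration}
Let $L$ be a finite union of products. Let $\mathcal A$ consist of the sets
$A_1\cap\dots\cap A_k$, where $k\ge1$ and $A_1^*,\dots,A_k^*$ are atoms of $k$
different products in this union. There are a finite set $\mathcal M$ of finitely
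generated multigraded $P$-modules and an integer $s$ such that every $\kk[L_n]$
has a finite filtration with quotients of the form
\[
\kk[A_0]^{\otimes n_0}\otimes M_1\otimes\kk[A_1]^{\otimes n_1}\otimes\dots\otimes
M_r\otimes\kk[A_r]^{\otimes n_r},
\]
where $r\le s$, $M_i\in\mathcal M$, and $A_i\in\mathcal A$ whenever $n_i>0$.
\end{lemma}

\begin{proof}
For a product $\alpha_1\cdots\alpha_m$ and a word $u$, let
$t(u)\in\{0,\dots,m,\infty\}$ be the least $t$ with
$u\in\alpha_1\cdots\alpha_t$. This function is increasing for $\preceq$. For a
letter $b$, the number $t(ub)$ is the least $t$ such that $b\in\alpha_t$ and
either $t>t(u)$, or $t=t(u)$ and $\alpha_t$ is starred. So it depends only on
$t(u)$ and $b$.

Call the vector of these numbers, for all the given products, the \emph{state}
of $u$. The letters leading from a state $q$ to a state $q'$ form an
order-convex set, so they span a subquotient $M_{q,q'}$ of $P$. If $q$ is the
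state of a word in $L$, then $M_{q,q}$ is zero or is $\kk[A]$ for some
$A\in\mathcal A$. Attach to each word in $L_n$ the sequence $q_0\le\dots\le q_n$
of the states of its prefixes. Multiplication by a variable can only increase
this sequence componentwise. A linear extension of the componentwise order
therefore gives a filtration with quotients $\bigotimes_jM_{q_{j-1},q_j}$.
Finally, the number of $j$ with $q_{j-1}\ne q_j$ is bounded independently of $n$.
\end{proof}

For two sequences of subsets of $\RR^2$, write $S_n\lesssim T_n$ if there is a
constant $C$ such that, for $n\gg0$, each point of $S_n$ is within distance $C$
of $T_n$. The lemma gives
\begin{equation}\label{upper}
B(\kk[L_n])\lesssim n\cdot\conv\Big(\bigcup_{A\in\mathcal A}B(\kk[A])\Big).
\end{equation}

\subsection{Warm up: two rows}\label{warm}

We return to the graphs $G_n$, regarded as simplicial complexes of dimension at
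most one. An increasing map $[m]\to[n]$ does not decrease distances, and only
$\{1,m\}$ can be sent to $\{1,n\}$. So it sends nonfaces to nonfaces, and
$\{J_n\}$ is $\Inc$-invariant. For even $n$ the graph is a path. For odd $n\ge3$
it is the disjoint union of a cycle and a path. Hochster's formulas \cite{MS}
show that the pair $(\operatorname{depth},\reg)$ of $R_n/J_n$ is $(2,1)$ and
$(1,2)$, respectively, which is \eqref{zigzag}. For $n=1$ it is $(1,1)$.

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Let $L$ be the language of $\{J_n\}$. For a word $u$, let $\rho(u)$ be obtained
by deleting the letters with $x$-exponent $0$ and lowering the other
$x$-exponents by one. The map $\rho$ is increasing, so $L'=\rho^{-1}(L)$ is
closed, and its chain is saturated. Filter $\kk[L'_n]$ by the set $T$ of columns
with positive $x$-exponent. The quotient for $|T|=t$ is
$(R_t/J_t)(-t)\otimes\kk[y_j:j\notin T]$, and the one for $T=[n]$ is a submodule.

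If $n\ge3$ is odd, this submodule has depth $1$ and regularity $n+2$, while the
other quotients have depth $\ge2$ and regularity $\le n$. So $\kk[L'_n]$ has
depth $1$ and regularity $n+2$. If $n$ is even, all the quotients have depth
$\ge2$ and regularity $\le n+1$, and so does $\kk[L'_n]$.
\end{proof}

\section{Main results}

Let $L$ be a closed language. A {\bf stratification} of $L$ is a finite set
$\PP$ of irreducible closed subsets of $L$ such that every word of $L$ lies in a
smallest member of $\PP$.

\begin{lemma}
Every closed language has a stratification.
\end{lemma}

\begin{proof}
Put $L^0=L$. Given $L^t$, let $\PP^t$ be the set of its components. Let
$L^{t+1}$ be the union of the sets $Z\cap Z'$ with $Z\in\PP^t$,
$Z'\in\PP^0\cup\dots\cup\PP^t$ and $Z\not\subset Z'$. It contains no component
of $L^t$, so $L^t=\emptyset$ for large $t$. Let $\PP=\bigcup_t\PP^t$. If
$u\in L^t\setminus L^{t+1}$, then a component of $L^t$ containing $u$ is
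contained in every member of $\PP$ that contains $u$.
\end{proof}

We call $Z\in\PP$ {\bf essential} if the order complex of
$\PP_{>Z}=\{Z'\in\PP:Z'\supsetneq Z\}$ has nonzero reduced cohomology over
$\kk$. This includes the case $\PP_{>Z}=\emptyset$. Write $Z$ as a product with
as few atoms as possible, let $A_1^*,\dots,A_r^*$ be its starred atoms, and put
\[
\Pi_Z=\conv\big(B(\kk[A_1])\cup\dots\cup B(\kk[A_r])\big).
\]
This is empty if $r=0$. The following statement contains Theorem \ref{shape}.

\begin{theorem}\label{explicit}
Let $\PP$ be a stratification of $L$, and let $\Pi$ be the union of the polygons
$\Pi_Z$ over the essential $Z\in\PP$. Then
\[
B(\kk[L_n])\lesssim n\Pi\quad\text{and}\quad n\Pi\lesssim B(\kk[L_n]).
\]
In particular, the slopes $D$ and $W$ are the maxima of $\pd\kk[A]$ and
$\reg\kk[A]$ over the starred atoms $A^*$ of the essential members of $\PP$.
\end{theorem}

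The difficulty is to rule out cancellation between different members of $\PP$.
We separate them by fixing the exponents in a bounded number of columns.

\begin{lemma}\label{pump}
Let $Z$ and $A_1,\dots,A_r$ be as above, with $r\ge1$, and let $Y$ be a closed
language not containing $Z$. There are words $v_0,\dots,v_r$ with the following
property. For all words $u_1,\dots,u_r$, the word $v_0u_1v_1\cdots u_rv_r$ is
not in $Y$, and it is in $Z$ if and only if $u_i\in A_i^*$ for all $i$.
\end{lemma}

\begin{proof}
Let $Z=\alpha_1\cdots\alpha_s$ be the chosen expression, with
$\alpha_{p_i}=A_i^*$ and $p_1<\dots<p_r$. Put $p_0=1$, $p_{r+1}=s$ and
$Z_i=\alpha_{p_i}\cdots\alpha_{p_{i+1}}$. Since $A^*A^*=A^*$, we have
$Z=Z_0\cdots Z_r=Z_0A_1^*Z_1\cdots A_r^*Z_r$. So it is enough to find
$v_i\in Z_i$ such that
\begin{enumerate}
\item $v_0\cdots v_r\notin Y$, and
\item $v_0\cdots v_{i-1}\,b\,v_i\cdots v_r\notin Z$ for each $i\in[r]$ and each
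minimal letter $b\notin A_i$.
\end{enumerate}
These are finitely many conditions, and each is preserved when the $v_i$ are
increased. As the $Z_i$ are directed, we may satisfy them one at a time. For
(1), use $Z\not\subset Y$. For (2), let $p=p_i$. By the minimality of $s$, there
are words
\[
v'\in\alpha_1\cdots\alpha_p\setminus\alpha_1\cdots\alpha_{p-1},\qquad
v''\in\alpha_p\cdots\alpha_s\setminus\alpha_{p+1}\cdots\alpha_s.
\]
They belong to $Z_0\cdots Z_{i-1}$ and $Z_i\cdots Z_r$, respectively. Suppose
that $v'bv''\in Z$, with $b$ taken from $\alpha_t$. The choice of $v'$ forces
$t\ge p$, and that of $v''$ forces $t\le p$. Then $b\in A_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We use the standard complex attached to a diagram of modules on a poset (compare
\cite{BBR}). Let $X(n)$ be the complex whose term of cohomological degree $p$ is
\[
\bigoplus_{Z_0\supsetneq\dots\supsetneq Z_p\text{ in }\PP}\kk[(Z_p)_n].
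\]
Its differential is the signed sum over the ways of inserting one more member
into a chain, using the natural surjection when the new member is the smallest.
In multidegree $u$, this is the unaugmented cochain complex of the order complex
of $\{Z\in\PP:u\in Z\}$. That poset is empty if $u\notin L$ and has a least
element otherwise. Hence $X(n)$ is quasi-isomorphic to $\kk[L_n]$.

Number the members $Z^1,\dots,Z^N$ of $\PP$ so that $Z^a\supsetneq Z^b$ implies
$a<b$. The chains whose smallest member is some $Z^b$ with $b\ge t$ form a
subcomplex $X^t(n)$. For $Z=Z^t$, the quotient $X^t(n)/X^{t+1}(n)$ is the tensor
product of $\kk[Z_n]$ with the augmented cochain complex of the order complex of
$\PP_{>Z}$. It is exact unless $Z$ is essential, and \eqref{upper} gives
\begin{equation}\label{piece}
B\big(X^t(n)/X^{t+1}(n)\big)\lesssim n\Pi_{Z^t}.
\end{equation}
This proves $B(\kk[L_n])\lesssim n\Pi$.

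Conversely, we prove $n\Pi_{Z^t}\lesssim B(\kk[L_n])$ for essential $Z^t$ by
induction on $t$. By \eqref{piece} and the induction hypothesis,
$B(X(n)/X^t(n))\lesssim B(\kk[L_n])$. Therefore $B(X^t(n))\lesssim B(\kk[L_n])$,
and it suffices to show
\begin{equation}\label{lower}
n\Pi_{Z^t}\lesssim B(X^t(n)).
\end{equation}
We may assume that $Z=Z^t$ has a starred atom. Being irreducible, $Z$ is not
contained in $Y=\bigcup_{b>t}Z^b$. Take $v_0,\dots,v_r$ from Lemma \ref{pump},
and let $\ell$ be their total length. Given $n_1+\dots+n_r=n-\ell$, place the
words $v_i$ in order, leaving $n_i$ free columns between $v_{i-1}$ and $v_i$.
Consider the part of $X^t(n)$ with these exponents in the $\ell$ occupied
columns. The subcomplex $X^{t+1}(n)$ contributes nothing to it. So this part is
the tensor product of
\[
\kk[A_1]^{\otimes n_1}\otimes\dots\otimes\kk[A_r]^{\otimes n_r}
\]
with a fixed complex of vector spaces, which is not exact. By Lemma \ref{slice},
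every sum of $n-\ell$ points of $\bigcup_iB(\kk[A_i])$ is within a bounded
distance of $B(X^t(n))$. Rounding the coefficients in a convex combination shows
that every point of $n\Pi_Z$ is within a bounded distance of such a sum. This
proves \eqref{lower}.
\end{proof}

\begin{example}
Let $c=1$ and $I_n=(x_i^3:i\le n)+(x_i^2x_j:i<j\le n)$. This is the example,
due to Nguyen, which shows in \cite[\S5]{Mu} that line segments do not suffice
for $\Inc$-invariant chains. Here $L=\{0,1\}^*\{0,1,2\}^?\{0\}^*$ is
irreducible, and $\Pi$ is the triangle with vertices $(0,0)$, $(1,0)$, $(1,1)$.
\end{example}

\begin{proof}[Proof of Corollary \ref{linear} from Theorem \ref{exact}]
A sector with $G=\emptyset$ does not matter for large $n$. Otherwise, for
$n\ge p_1$, the largest $j$ such that some $(n,i,j)$ lies in $p+\NN G$ is
$p_3+(n-p_1)\max\{v:(1,u,v)\in G\}$. The largest $i$ is found in the same way. A
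maximum of finitely many linear functions is eventually linear.
\end{proof}

\section{Proof of Theorem \ref{exact}}

Let $L$ be the language of the chain, and write $\Delta(\aaa)=\Delta_L(\aaa)$.

\subsection{One row}

Let $c=1$. Inserting a column need not preserve the faces of $\Delta(\aaa)$, but
merging two adjacent columns with equal letters does. We combine this
observation with an argument on initial terms in the style of \cite{SS}.

\smallskip
{\bf Step 1: bounds.}
Each module $\kk[A]$ is $\kk[x]$ or $\kk[x]/(x^w)$. So $\Tor_i(\kk[A],\kk)_a$
vanishes unless $(i,a)$ is $(0,0)$ or $(1,w)$. By Theorem \ref{KP}, Lemma
\ref{filtration} and the K\"unneth formula, there is an integer $N$ with the
following property. If $H^h(\Delta(\aaa))\ne0$, then $h\le N$, the letters of
$\aaa$ are at most $N$, and the nonzero letters of $\aaa$ form at most $N$ runs.
Here a \emph{run} is a maximal sequence of equal letters in the word obtained by
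deleting the zeros.

\smallskip
{\bf Step 2: initial sets.}
A \emph{marked word} is a pair $(\aaa,S)$ with $S\subset\supp\aaa$. The
\emph{initial set} of a nonzero homogeneous cochain on the full simplex on
$\supp\aaa$ is the lexicographically least set on which it is nonzero. Let
$\mathcal Z$ (resp.\ $\mathcal B$) be the set of marked words $(\aaa,S)$ such
that $S$ is the initial set of a cochain whose restriction to $\Delta(\aaa)$ is
a cocycle (resp.\ a coboundary). By linear algebra,
\[
\dim_\kk H^h(\Delta(\aaa))=\#\{S:|S|=h,\ (\aaa,S)\in\mathcal Z\setminus\mathcal B\}.
\]
We claim that $\mathcal Z$ and $\mathcal B$ are stable under two moves:
inserting a zero anywhere, and inserting an unmarked $w$ immediately after a
letter $w\ne0$.

Let $\aaa'$ arise from $\aaa$ by such a move. There is a natural weakly
increasing surjection $f\colon\supp\aaa'\to\supp\aaa$, which in the second case
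identifies the two adjacent copies of $w$. It maps $\Delta(\aaa')$ into
$\Delta(\aaa)$. Indeed, $\aaa^-+\one_{f(S')}$ is obtained from
$(\aaa')^-+\one_{S'}$ by deleting the new zero, or the smaller of the two
adjacent letters. So the pullback $f^*$ preserves the two conditions on
cochains. If a cochain has initial set $S$, then the initial set of its pullback
consists of the first elements of the fibers over $S$. This proves the claim.

\smallskip
{\bf Step 3: counting.}
Cut a marked word before each marked letter and before the first letter of each
run. This writes it as $0^{g}b_1\cdots b_r$, where each block has the form
\[
b_t=w_t0^{g_1}\,w_t0^{g_2}\cdots w_t0^{g_k}\,w_t0^{g'}\qquad(k\ge0,\ w_t\ne0)
\]
and only its first letter can be marked. The \emph{pattern} of the marked word
is $(w_1,\dots,w_r)$ together with the set of blocks containing a mark. By
Step 1, only finitely many patterns occur in $\mathcal Z\setminus\mathcal B$.
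Fix one of them.

Recording $g$, and for each block the number $g'$ and the word $g_1\cdots g_k$,
identifies the marked words of this pattern with $\NN^{r+1}\times(\NN^*)^r$. The
first move increases any one of the numbers. The second inserts a zero at any
place in one of the words $g_1\cdots g_k$. So $\mathcal Z$ and $\mathcal B$ are
up-sets for the product order, which is a well-quasi-order. It follows that
$\mathcal Z\setminus\mathcal B$ is a finite union of sets $U\cap V$, where $U$
is a principal up-set and $V$ is a directed down-set. Both $U$ and $V$ are
Cartesian products of sets of the same kind in the factors.

In a factor $\NN$, such an intersection is an interval. In a factor $\NN^*$, it
is the set of words $v\succeq u$ in a product, by Theorem \ref{KP}. Distribute
the letters of $u$ among the atoms in all possible ways. This writes the set as
a finite union of concatenations of intervals (as sets of one-letter words) and
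of languages $A^*$, where $A$ is an initial interval of $\NN$.

By \eqref{position}, the triple $(n,i,j)$ of a marked word is a constant
depending on the pattern, plus $(e,0,0)$ for each coordinate $e$ in $\NN^{r+1}$,
plus $(1+e,1,w_t-1)$ for each letter $e$ of the $t$th word. An interval thus
contributes a finite union of sectors. With $z=(1,1,w_t-1)$, a language $A^*$
contributes
\[
\NN\{(\ell,1,w_t-1):\ell-1\in A\}\qquad\text{or}\qquad
\{0\}\cup\big(z+\NN\{z,(1,0,0)\}\big),
\]
according as $A$ is finite or not. Since a sum of sectors is a sector,
Theorem \ref{exact}(a) follows. \qed

\subsection{Two rows}

Let $c=2$ and let $L$ be stable under permuting letters. Suppose that the
minimal words outside $L$ have length at most $m$ and entries at most $d$. The
multidegrees of all Betti numbers are words in $\Sigma_0=\{0,\dots,d\}^2$, so we
use only this alphabet. Up to order, a word $\aaa$ is given by the
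multiplicities $\nu_a$ of the letters $a\in\Sigma_0$.

\begin{lemma}\label{key}
Fix $\Omega\subset\Sigma_0$ and the values $\nu_a$ for $a\notin\Omega$. There
are an integer $N$ and a finite set $E$ of pairs $(T,h)$, where $h\in\ZZ$ and
$T\subset\Omega$ consists of letters with two nonzero entries, with the
following property. If $\nu_a\ge N$ for all $a\in\Omega$, then $\Delta(\aaa)$
has nonzero homology exactly in the degrees $h+\sum_{a\in T}\nu_a$ with
$(T,h)\in E$.
\end{lemma}

By \eqref{position}, the words in the lemma contribute finitely many sectors.
Their generators are $(1,1,|a|-1)$ for $a\in T$ and $(1,|\supp a|,|a^-|)$ for
$a\in\Omega\setminus T$. The words with $\nu_a<N$ for some $a\in\Omega$ are
covered by finitely many choices of data with a smaller $\Omega$. So
Theorem \ref{exact}(b) follows from the lemma by induction on $|\Omega|$.

\begin{proof}[Proof of Lemma \ref{key}]
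{\bf Step 1: a covering.}
For a down-set $A\subset\Sigma_0$, let $Y_A$ be the set of words that have at
most $m|\Sigma_0|$ letters outside $A$ and that lie in $L$ after the insertion
of any number of letters of $A$. This language is closed, and $L=\bigcup_AY_A$.
Indeed, given $u\in L$, let $A$ be the set of $b$ such that $u$ has at least $m$
letters $\ge b$. Each letter outside $A$ occurs fewer than $m$ times. If a
minimal forbidden word used a newly inserted letter $b\in A$, we could replace
that letter by an unused old letter $\ge b$, as in \cite[Lemma 2.1]{Mu}. Hence
$u\in Y_A$.

For a nonempty set $\sigma$ of down-sets, put $Y_\sigma=\bigcap_{A\in\sigma}Y_A$
and $A_\sigma=\bigcap_{A\in\sigma}A$. A word of $Y_\sigma$ has a bounded number
of letters outside $A_\sigma$, and membership in $Y_\sigma$ depends only on the
multiset of these letters. The homology of $\Delta(\aaa)$ is that of the
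Mayer--Vietoris total complex $C$. This is the sum of the chain complexes of the
$\Delta_{Y_\sigma}(\aaa)$, shifted by $|\sigma|-1$, with differentials from
$\sigma$ to its subsets.

For $a\in\Omega$, let
$\Gamma_\sigma(a)=\{S\subset\supp a:a^-+\one_S\in A_\sigma\}$. If this has no
faces at all, then neither has $\Delta_{Y_\sigma}(\aaa)$ for large $\nu_a$, and
we omit $\sigma$ from $C$. For the remaining $\sigma$, let $T(\sigma)$ be the
set of $a\in\Omega$ for which $\Gamma_\sigma(a)$ has two vertices. Let $C_T$ be
the subquotient of $C$ formed by the $\sigma$ with $T(\sigma)=T$. The
differential of $C$ maps $C_T$ into $\bigoplus_{T'\supset T}C_{T'}$.

\smallskip
{\bf Step 2: finite generation.}
Fix $T$. Let $z_a$ be the difference of the two vertices if $a\in T$, and the
empty face if $a\in\Omega\setminus T$. If $T(\sigma)=T$, then $z_a$ is a cycle
of $\Gamma_\sigma(a)$, and \emph{its class spans the homology of
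$\Gamma_\sigma(a)$}, which may be zero. This is the only place where we need
$c=2$.

The chain complex of the full simplex on $\supp\aaa$ is a tensor product over
the columns. Lower the degree by one in each factor whose letter lies in $T$, so
that every $z_a$ has degree $0$. Index the columns with letter $a\in\Omega$ by
an arbitrary finite set. Placing $z_a$ in the new columns makes the shifted
complex $C_T$ a complex of modules over $\FI^\Omega$, the category of
$\Omega$-tuples of finite sets and injections. We use the theorem that
submodules of finitely generated $\FI^\Omega$-modules over a field are finitely
generated \cite[\S\S4.3, 7.1]{SS}.

Given $\sigma$ and a face $S$, with part $S_j$ in column $j$, call this column
\emph{exceptional} if $a_j\notin\Omega$ or $S_j\notin\Gamma_\sigma(a_j)$. The
number of exceptional columns is bounded. Filter $C_T$ first by $\sigma$, and
then by the sum of $|S_j|$ over the exceptional columns. This is a finite
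filtration by complexes of $\FI^\Omega$-modules. Each quotient is a direct sum,
over the choices of the exceptional columns and their contents, of tensor
products of the chain complexes of $\Gamma_\sigma(a_j)$ over the other columns.
The homology of such a summand is spanned by the product of the $z_{a_j}$. So
the total homology of each quotient is finitely generated, and hence so is that
of $C_T$.

Thus the shifted complex $C_T$ has homology in only finitely many degrees $h$.
Each of these homology modules is either zero for all large
$(\nu_a)_{a\in\Omega}$ or nonzero for all large $(\nu_a)_{a\in\Omega}$. In fact,
either some element survives all morphisms, or each of finitely many generators
is killed by all morphisms to large objects. Let $E$ be the set of pairs $(T,h)$
for which the module is eventually nonzero.

\smallskip
{\bf Step 3: splitting.}
Before the shift, the homology of $C_T$ lies in degrees
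$\sum_{a\in T}\nu_a+O(1)$. So, when all $\nu_a$ with $a\in\Omega$ are large, the
homology of the subcomplex $\bigoplus_{T'\supsetneq T}C_{T'}$ lies in higher
degrees than that of $C_T$. Therefore every homology class of $C_T$ lifts to a
cycle of $\bigoplus_{T'\supset T}C_{T'}$. If we build $C$ by adding the $C_T$ in
order of decreasing $|T|$, all connecting maps then vanish. Hence
$H(C)\cong\bigoplus_TH(C_T)$, which proves the lemma.
\end{proof}

\section{Counterexamples}

We prove parts (ii)--(iv) of Theorem \ref{counter}.

\subsection{Three rows}

Let $P=\kk[x_1,x_2,x_3]$ and $\chr\kk\ne2$. For $\{r,s,t\}=\{1,2,3\}$, define
down-sets $A_r$ and $A_{rs}\subset A_r\cap A_s$ by
\[
\kk[A_r]=P/(x_rx_s,x_rx_t),\qquad\kk[A_{rs}]=P/(x_rx_s,x_t).
\]
These rings have projective dimension $2$ and regularity $1$. For $N\ge1$,
consider
\[
\theta_N\colon\bigoplus_r\kk[A_r]^{\otimes N}\longrightarrow
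\bigoplus_{r<s}\kk[A_{rs}]^{\otimes N},\qquad(f_r)\longmapsto(f_s-f_r).
\]

\begin{lemma}\label{theta}
The map $\theta_N$ is injective on $\Tor_{2N}(-,\kk)$ if and only if $N$ is odd.
It is surjective on $\bigoplus_i\Tor_i(-,\kk)_{i+N}$ if and only if $N$ is odd.
\end{lemma}

\begin{proof}
For each of the six rings, $\Tor_2$ is one-dimensional of degree $x_1x_2x_3$. It
is the reduced cohomology of the associated simplicial complex, which has two
connected components. For $A_r$ it is spanned by the indicator function $\phi_r$
of the vertex $r$. On the two-point complex of $A_{rs}$, the classes of $\phi_r$
and $\phi_s$ are nonzero and opposite. Hence $\theta_N$ induces on $\Tor_{2N}$ a
map $\kk^3\to\kk^3$ whose kernel is given by $\lambda_r=(-1)^N\lambda_s$ for all
$r<s$. This map is bijective exactly when $N$ is odd.

Any other multidegree in row $N$ of the target has $x_rx_s$ or $x_1x_2x_3$ in
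each column, and $x_rx_s$ in at least one. It occurs for only one pair $r<s$.
The map $\kk[A_r]\to\kk[A_{rs}]$ is bijective on $\Tor$ in both of these
degrees, so $\theta_N$ is surjective in such a multidegree.
\end{proof}

To place $\theta_N$ inside a Betti table we use a few auxiliary columns. Let
$V_S$, for $S\subset[k]$, be closed languages that decrease as $S$ grows, and
let $\kappa\ge1$. For $e\in\NN^k$ put $S(e)=\{t:e_t\ge\kappa\}$, and define
\begin{equation}\label{Y}
Y=\bigoplus_{e\in\NN^k}\zeta^e\otimes\kk[(V_{S(e)})_N].
\end{equation}
This is a quotient of $\kk[\zeta_1,\dots,\zeta_k]\otimes R_N$ by monomials whose
$\zeta$-exponents are $0$ or $\kappa$. So $\Tor(Y,\kk)$ lives in the
$\zeta$-degrees $\kappa\one_S$. Taking the Koszul complex on $\zeta$ first, we
see that its part in this degree is $\Tor(Y^S,\kk)$, with the internal degree
raised by $\kappa|S|$. Here $Y^S$ is the complex having $\kk[(V_{S'})_N]$ in
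homological degree $|S|-|S'|$ for each $S'\subset S$, with the natural
surjections signed as in the cochain complex of a simplex. In both examples
below,
\[
V_{\{r\}}=A_r^*,\qquad V_{\{r,s\}}=A_{rs}^*\qquad(1\le r,s\le3,\ r\ne s),
\]
and all $V_S$ that are not specified are empty.

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
{\bf Projective dimension.}
Let $k=3$, $\kappa=1$ and $V_\emptyset=O^*$, where $\kk[O]=P/(x_1x_2x_3)$. Let
$L$ consist of $O^*$ and of all words that are, up to order, a letter
$(1,1,1)+e$ followed by a word of $V_{S(e)}$. Then $L$ is closed and stable
under permuting letters and inserting zeros. With $N=n-1$, there is an exact
sequence
\[
0\to Y'\to\kk[L_n]\to\kk[O]^{\otimes n}\to0,
\]
where $Y'$ is a sum of $n$ copies of $Y(-3)$, up to renaming variables.

Let $N$ be large. The term $\kk[O]^{\otimes N}$ of $Y^S$ has projective
dimension only $N$. Hence $Y^S$ has no $\Tor$ above $2N+1$ if $|S|\le2$. For
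$S=[3]$, the other terms form $\theta_N$, in homological degrees $2$ and $1$. So
there is no $\Tor$ above $2N+2$, and $\Tor_{2N+2}$ is the kernel of $\theta_N$ on
$\Tor_{2N}$. By Lemma \ref{theta}, $\pd\kk[L_n]$ is $2n$ for large odd $n$ and is
smaller than $2n$ for large even $n$.

\smallskip
{\bf Regularity.}
Let $k=4$ and $V_\emptyset=V_{\{4\}}=U$, where $U=A_1^*\cup A_2^*\cup A_3^*$.
For $t\in[4]$, let $\mu_t=(t,5-t,1)$ and
$D_t=\{b\in\NN^3:b_1\le t,\ b_2\le5-t\}$. Let $L^0$ be the set of words from
which one can delete at most one letter of each $D_t$ so as to leave a word of
$U$. Call a word of $L^0$ \emph{full} if it is $\succeq$ some permutation of
$\mu_1\mu_2\mu_3\mu_4$. No letter of $A_r$ is $\ge\mu_t$, and a letter of
$D_{t'}$ is $\ge\mu_t$ only if $t=t'$. So a full word consists, in a unique way,
of four letters $\mu_t+(0,0,e_t)$ and a word $u\in U$. Let $L$ be obtained from
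$L^0$ by removing the full words with $u\notin V_{S(e)}$. Again $L$ is closed
and stable under permuting letters and inserting zeros.

With $N=n-4$, the full words give an exact sequence
\[
0\to Y'\to\kk[L_n]\to Q_n\to0.
\]
Here $Y'$ is a sum of copies of $Y(-24)$. The other eight variables of the four
auxiliary columns act on a copy by zero, which does not affect its regularity.
The module $Q_n$ does not depend on $\kappa$. It is also the quotient of
$\kk[L^0_n]$ by a sum of copies of $\kk[\zeta]\otimes\kk[U_N](-24)$. Both $L^0$
and $U$ are finite unions of products with starred atoms $A_r^*$. The
intersection of two or three $A_r$ gives the ring $P/(x_1x_2,x_1x_3,x_2x_3)$, of
regularity $1$. So \eqref{upper} bounds $\reg\kk[U_N]$ and $\reg Q_n$ by $N+C$,
with $C$ independent of $\kappa$.

The complexes $Y^S$ with $|S|\le3$ therefore contribute to $B(Y)$ only in rows
$\le N+3\kappa+C'$, with $C'$ independent of $\kappa$. In $Y^{[4]}$ the terms for
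$\emptyset$ and $\{4\}$ cancel, leaving $\theta_N$ in homological degrees $3$
and $2$. This contributes only to rows $\le N+4\kappa-2$. By Lemma \ref{theta},
row $N+4\kappa-2$ occurs exactly when $N$ is even. For a large fixed $\kappa$,
we conclude that $\reg\kk[L_n]$ is $n+4\kappa+18$ for large even $n$ and is
smaller than this for large odd $n$.
\end{proof}

\subsection{A nonperiodic example}

\begin{proof}[Proof of Theorem \ref{counter}(iii)]
Consider the following partial injections of $[n]$: the identity $\mathrm{id}$,
its restriction $\iota$ to $\{1\}$, the shifts $s^\pm(i)=i\pm1$, and the cyclic
shift $\gamma$ with $\gamma(i)=i+1$ for $i<n$ and $\gamma(n)=1$. We use seven
\emph{instructions} $(q,q',\phi,\psi)$:
\begin{gather*}
(1,2,s^-,s^+),\quad(2,1,\mathrm{id},s^+),\quad(1,3,\iota,\mathrm{id}),\\
(3,4,s^+,s^-),\quad(4,3,\mathrm{id},\mathrm{id}),\quad(3,5,\mathrm{id},\iota),\quad
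(5,1,\gamma,\mathrm{id}).
\end{gather*}
Let $\Gamma_n$ be the directed graph on $[5]\times[n]\times[n]$ with an edge
$(q,i,j)\to(q',\phi(i),\psi(j))$ whenever this is defined. Each vertex has at
most one outgoing edge, so every cycle of the underlying graph is directed. The
loop $1\to2\to1$ lowers $i$, and the loop $3\to4\to3$ lowers $j$. So a directed
cycle uses the last instruction and contains a vertex $(1,p,1)$. If $2p-1>n$,
the path from this vertex stops. Otherwise it passes through $(1,1,2p-1)$ and
$(3,2p-1,1)$ to $(1,\gamma(2p-1),1)$. Hence $\Gamma_n$ has a cycle if and only
if $n+1$ is a power of $2$.

Name the $11n$ variables $a_{q,i}$, $b_{q,i}$, $z_i$, with $q\in[5]$ and
$i\in[n]$. Let $\Delta_n$ be the two-dimensional complex on them with complete
$1$-skeleton and the following triangles:
\[
\{a_{q,i},a_{q',\phi(i)},b_{q,j}\}\quad\text{and}\quad
\{a_{q',i},b_{q,j},b_{q',\psi(j)}\}
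\]
for each instruction and all $i,j$ for which the set is defined, and
$\{z_1,v,v'\}$ for any two $a$-vertices or any two $b$-vertices $v,v'$. The
conditions on the columns of a triangle only require them to be equal,
consecutive, first or last. If $\pi(F)$ satisfies them for an increasing $\pi$,
then so does $F$. So the Stanley--Reisner ideals $I_n$ form an $\Inc$-invariant
chain. By Hochster's formula, $\reg(R_n/I_n)$ is $3$ if $\Delta_n$ has a nonzero
two-dimensional cycle, and is $2$ otherwise.

Call an edge \emph{mixed} if it joins an $a$-vertex to a $b$-vertex, and orient
it in this direction. A chain of triangles without $z_1$ extends to a cycle if
and only if its boundary has no mixed edge, and the extension by triangles
containing $z_1$ is then unique. The boundary of a triangle without $z_1$ has two
mixed edges, with opposite signs. So the two-dimensional cycles of $\Delta_n$
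correspond to the cycles of the graph whose vertices are the mixed edges and
whose edges are these triangles. Identify $(q,i,j)$ with $\{a_{q,i},b_{q,j}\}$.
A mixed edge $\{a_{q',i},b_{q,j}\}$ with $q\ne q'$ lies in at most two
triangles, and if it lies in two then it subdivides an edge of $\Gamma_n$. Thus
our graph is a subdivision of $\Gamma_n$ with some pendant edges and isolated
vertices added, and the assertion follows.
\end{proof}

\subsection{Ideals that are not monomial}

\begin{proof}[Proof of Theorem \ref{counter}(iv)]
Let $\chr\kk=p>0$. In both examples we put $I_n=0$ for $n\le4$ and assume
$n\ge5$.

\smallskip
{\bf Two rows.}
Let $I_n$ be generated by the orbits, under permutations of the columns, of
\begin{gather*}
y_1y_2,\quad y_1^3,\quad x_1y_1^2,\quad x_1^3y_1,\\
y_1^2(x_2x_3-x_2x_4),\quad x_1^2y_1x_2-y_1^2(x_2^2-x_2x_3).
\end{gather*}
Modulo the monomials, $\epsilon=y_1^2$ and $\epsilon'=x_1^2y_1$ are killed by
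$x_1$ and all $y_j$, and they generate a free $\kk[x_2,\dots,x_n]$-module. Let
$M$ be its quotient by the other relations belonging to the first column. Then
$R_n/I_n$ contains a direct sum of $n$ copies of $M$. The quotient by this sum
is filtered by $\kk[x]$ and the modules $y_j\kk[x]/(x_j^2)$. So it has depth
$\ge n-1$ and regularity $\le2$.

Let $\widetilde M=\big(\kk[t]\oplus\bigoplus_{j\ge2}\kk[x_j]\big)(-2)$, where
$x_i$ acts on $\kk[t]$ as $t$ and kills $\kk[x_j]$ for $j\ne i$. Define
$M\to\widetilde M$ by
\[
\epsilon\mapsto(1;1,\dots,1),\qquad\epsilon'\mapsto(0;x_2,\dots,x_n).
\]
In degree $2$ this map is injective but not surjective. In degree $d+2\ge4$ it
is bijective, because $M$ is spanned there by the $x_j^d\epsilon$ and
$x_2^{d-1}x_3\epsilon$. In degree $3$ both sides have dimension $n$, and the
determinant is $\pm(n-1)$. Now $\widetilde M$ is Cohen--Macaulay of dimension
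$1$ and regularity $2$. Taking local cohomology, we find that the pair
$(\operatorname{depth},\reg)$ of $M$, and hence of $R_n/I_n$, is $(0,4)$ if $p$
divides $n-1$ and is $(1,3)$ otherwise.

\smallskip
{\bf One row.}
We use inverse systems. Let $R_n=\kk[x_1,\dots,x_n]$ act on
$\kk[X_1,\dots,X_n]$ by contraction. Put $E=X_1^3X_2^2$, $E'=X_1^2X_2^4$ and
$T=X_4+\dots+X_n$. Let $N_j$ be the submodule generated by the following
elements, for all $e\ge0$:
\[
\begin{array}{ll}
N_0:& E'X_3,\\
N_1:& X_1^eX_2^2X_3T,\\
N_2:& X_1^4X_2^e,\\
N_3:& (EX_3+E')X_3^e,\quad X_1^4X_2X_3^e,\\
N_j\ (4\le j\le n):& X_3(EX_j+E')X_j^e,\quad X_1^4X_2X_j^e.
\end{array}
\]
Let $Q_j$ be the annihilator of $N_j$, and let $I_n=Q_0\cap\dots\cap Q_n$.

The chain is $\Inc$-invariant provided that, for each generator in $n+1$
variables and each $t$, the coefficients of the powers of $X_t$ lie in
$\sum_jN_j$ after the other variables are renumbered. For a generator of $N_1$,
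all these coefficients lie in $N_1$. For the other generators and $t\le2$, they
divide some $X_1^4X_2X_j^e$ with $j\ge2$, or are powers of $X_1$. For $t\ge3$,
they are contractions of generators in the list, or divide $EX_3\in N_1$ or
$E'X_3\in N_0$. So the condition holds.

For $j\ge1$, the variable $x_j$ acts surjectively on $N_j$, and the elements of
$N_j$ not involving $X_j$ have degree $\le7$. So $R_n/Q_j$ is Cohen--Macaulay of
dimension $1$ and regularity $\le7$. Let $Q=Q_1\cap\dots\cap Q_n$. The module
$Q/I_n$ vanishes in degrees $\ge8$. The cokernel $K$ of
$R_n/Q\to\bigoplus_{j\ge1}R_n/Q_j$ is dual to the space of relations
$F_1+\dots+F_n=0$ with $F_j\in N_j$.

In such a relation, every monomial must occur in two different $N_j$. Taking
greatest common divisors in the list shows that the only such monomials of
degree $\ge7$ are $m'=E'X_3$ and $m_j=EX_3X_j$ for $j\ge4$, all of degree $7$.
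So $K$ vanishes in degrees $\ge8$. In $N_3$ the monomial $m'$ occurs only in the
combination $m'+EX_3^2$. In $N_j$ with $j\ge4$, the monomials $m'$ and $m_j$
occur only in the combination $m'+m_j$. Thus a relation of degree $7$ has the
form
\[
\sum_{j\ge4}\lambda_j(m'+m_j)-\lambda\sum_{j\ge4}m_j=0.
\]
A nonzero one exists if and only if $p$ divides $n-3$. Taking local cohomology,
we see that $\reg(R_n/I_n)$ is $8$ in this case and is at most $7$ otherwise.
\end{proof}

\section{Questions and Problems}

\subsection*{Characteristic two}
For monomial ideals, Corollary \ref{linear} and Theorem \ref{counter} decide the
two conjectures for $\Inc$-invariant and for $\Sym$-invariant chains, for every
$c$ and every field, with one exception. The sign in Lemma \ref{theta}
disappears in characteristic $2$.

\begin{question}
Let $\chr\kk=2$ and $c\ge3$. Are $\pd$ and $\reg$ eventually linear along
$\Sym$-invariant chains of monomial ideals?
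\end{question}

\subsection*{Homogeneous ideals}
The examples in Theorem \ref{counter}(iv) rely on a determinant that is linear
in $n$, so they give nothing in characteristic zero. We also have no
$\Sym$-invariant counterexample with one row.

\begin{question}
Do the conjectures hold for chains of homogeneous ideals with $c=1$ if
$\chr\kk=0$, or if the chain is $\Sym$-invariant?
\end{question}

All our examples are linear up to a bounded error, which suggests the following
replacement for the original conjectures.

\begin{question}
Does Theorem \ref{shape} hold for every $\Inc$-invariant chain of homogeneous
ideals?
\end{question}

\end{document}
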